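\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathcal E}
\newcommand{\dd}{\partial}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tropical eigenwave without a polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

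\begin{abstract}
Mikhalkin and Zharkov proved that powers of the eigenwave give isomorphisms
$H_{p,q}\to H_{q,p}$ on realizable smooth projective tropical varieties, and
conjectured the same for all compact tropical manifolds. The conjecture is
known for rationally triangulated K\"ahler manifolds and fails for Hopf
manifolds.

We prove it for every compact connected tropical manifold in which at least one
mobile combinatorial stratum is simply connected. In particular, a single mobile
vertex suffices. No embedding, K\"ahler class or rationality is assumed: the
positivity comes from the canonical class. The statement becomes false, in
every dimension $n\ge2$, if infinite cyclic fundamental groups are allowed.
\end{abstract}

\maketitle

\section{Tropical manifolds and the eigenwave}

This section fixes the notation and states the theorem. The terminology is that
of \cite{MZ}. Throughout, $X$ is a compact connected tropical manifold of
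dimension $n$, and all homology and cohomology groups are tensored with $\R$.

\subsection{Strata and boxes}
Every point of $X$ has a \emph{centered chart}, which sends it to
$(0,-\infty)\in|\Sigma_M|\times\T^s$. Here $\Sigma_M$ is the Bergman fan of a
loopless matroid and $s$ is the sedentarity of the point. We write $y_j$ and
$z_i$ for the coordinates on the two factors. The mobile points, those with
$s=0$, form a connected dense open set $X^\circ$.

For $x\in X^\circ$ let $C_x$ be the local cone of $X$ at $x$. By the wave tangent
space we mean its lineality space $W(x)=\{v: C_x+v=C_x\}$. A \emph{stratum} is a
connected component of a level set of $\dim W$ on $X^\circ$; thus all our strata
are mobile. A $0$-dimensional stratum is a \emph{vertex}.

A \emph{box} is a compact set $\{|y_j|\le\rho,\ z_i\le c\}$ in a centered chart.
We fix finitely many boxes $B$, together with smaller boxes
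$B'=\{|y_j|\le\rho',\ z_i\le c'\}$, $\rho'<\rho$, $c'<c$, whose interiors
cover $X$.

\subsection{The eigenwave as a connecting homomorphism}
Let $\Aff$ be the sheaf of functions which in centered charts are affine in $y$,
with real coefficients. Let $\G^p$ be the quotient of $\Lambda^p\Aff$ by the
germs that restrict to zero on every adjacent facet. The same construction
applied to $\Aff/\R$ gives the usual sheaf $\F^p$. We put
$H^{p,q}(X)=H^q(X;\F^p)$ and denote its dimension by $h^{p,q}$. This space is dual
to $H_q(X;\F_p)$. There is an exact sequence
\begin{equation}\label{eq:ext}
0\to\F^{p-1}\xrightarrow{\,1\wedge\,}\G^p\to\F^p\to0,
\end{equation}
split on each stalk by the functions vanishing at the point. Let
$N:H^{p,q}(X)\to H^{p-1,q+1}(X)$ be its connecting homomorphism. For related
descriptions of the eigenwave $\phi$ see \cite{JRS} and \cite{Mi}.

\begin{lemma}\label{lem:N}
Up to sign, $N$ is the transpose of the cap product with $\phi$.
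\end{lemma}
\begin{proof}
Let $\sigma$ be a singular simplex compatible with the stratification, and let
$a_0,a_1,\dots$ be the nearby mobile points chosen for its vertices in
\cite[\S5.1]{MZ}. By definition
$\phi\cap(\beta\sigma)=((a_1-a_0)\wedge\beta)\,\sigma_{1\dots q+1}$. The functions
vanishing at $a_i$ give a splitting $s_i$ of \eqref{eq:ext} along $\sigma$, and
$s_0-s_1=1\wedge\iota_{a_1-a_0}$. Lift a $q$-cocycle $\alpha$ by using the first
vertex of each simplex. The coboundary of the lift takes on $\sigma$ the value
$(s_1-s_0)\,\alpha(\sigma_{1\dots q+1})$.
\end{proof}

We shall use Poincar\'e duality \cite{JSS}: on a tropical manifold of dimension
$d$ the cup product and integration identify $H^{p,q}$ with the dual of
$H_c^{d-p,d-q}$.

\subsection{The eigenwave isomorphism}

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected tropical manifold, and suppose that at least one
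mobile stratum of $X$ is simply connected. Then for all $q\ge p$
$$\phi^{q-p}\cap: H_q(X;\F_p\otimes\R)\to H_p(X;\F_q\otimes\R)$$
is an isomorphism. In particular, this holds whenever $X$ has a mobile vertex.
\end{theorem}

Mikhalkin and Zharkov obtained this isomorphism for smooth projective $X$ which
are limits of complex families \cite[Theorem 7.1]{MZ}, and conjectured it for all
smooth compact $X$ \cite[Conjecture 5.3]{MZ}. Ruggiero and Shaw \cite{RS} showed
that tropical Hopf manifolds are counterexamples, so some hypothesis is needed.
Amini and Piquerez \cite{AP} removed realizability: they proved the isomorphism
for projective, and more generally K\"ahler, manifolds with a rational
triangulation. Both positive results start from a polarization.

The hypothesis of Theorem \ref{thm:main} is topological and concerns a single
stratum. It is automatic if $X^\circ$ is a closed polyhedral subset of some
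$\R^m$, since a stratum of minimal dimension is then an affine subspace. Thus the
theorem contains the projective case, and also covers subvarieties of
non-projective toric varieties, which need not be K\"ahler. Its main content,
however, is for abstract manifolds, on which no positive class is given.
Proposition \ref{prop:sharp} shows that the hypothesis cannot be relaxed to
cyclic fundamental groups.

The proof goes as follows. The canonical class of any tropical manifold is
strictly convex across the strata (Section \ref{sec:can}). One simply connected
stratum forces every stratum to be a quotient of a convex set
(Section \ref{sec:convex}). This allows us to add convexity along the strata
(Section \ref{sec:tri}), and the result is a polarization of another
compactification of $X^\circ$, which dominates $X$. Section \ref{sec:St} derives
the theorem from it.

\section{The canonical class}\label{sec:can}

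\subsection{Convex subdivisions}
A \emph{subdivision} is a finite partition of $X^\circ$ into connected cells,
refining the strata, such that near each point $x$ the local branches of the
cells are the relative interiors of the cones of a fan $\Sigma_x$ with support
$C_x$. This fan need not be rational. Its smallest cone $T_x$ is the tangent
space to the cell through $x$.

\begin{definition}
A subdivision is \emph{convex} if there is a section $\varphi$ of $C^0/\Aff$ over
$X^\circ$ which has at each point $x$ a branch that is linear on the cones of
$\Sigma_x$, zero on $T_x$, and positive elsewhere.
\end{definition}

\begin{lemma}\label{lem:refine}
Given a convex subdivision, let $g:X^\circ\to\R$ be a continuous function which
near each point $x$ is convex and piecewise affine on every cone of $\Sigma_x$.
If its domains of linearity cut out finitely many cells, then these cells form a
convex subdivision.
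\end{lemma}
\begin{proof}
Let $\Sigma'_x$ be the refined fan and $T'_x\subset T_x$ its smallest cone. After
subtracting an affine function, $g$ is non-negative on $T_x$ and vanishes there
exactly on $T'_x$. Consider a ray of $\Sigma'_x/T'_x$. If it lies in $T_x/T'_x$,
then $\varphi=0$ and $g>0$ on it. Otherwise $\varphi>0$ on it. Hence
$\varphi+\epsilon g$ has the required property at $x$ for small $\epsilon>0$. The
condition on $\epsilon$ is constant along each of the finitely many cells.
\end{proof}

\subsection{Matroid polytopes}
The next statement is a tropical counterpart of the ampleness of the log
canonical class on the visible contour of a hyperplane arrangement \cite{HKT}.
The divisor appearing in the proof is the mobile part of Mikhalkin's canonical
class \cite{Mik}.

\begin{proposition}\label{prop:can}
The strata of any compact tropical manifold form a convex subdivision.
\end{proposition}
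\begin{proof}
Let $M$ be a loopless matroid on a set $E$, with rank function $r$, and let
$$\beta_M(w)=\max\Big\{\sum_{i\in J}w_i: J\text{ is a basis of }M\Big\}$$
be the support function of its matroid polytope. We recall three facts from
\cite{AK,FS}. The set $|\Sigma_M|\subset\R^E/\R e_E$ consists of the vectors whose
minimum on each circuit is attained at least twice. It is the support of a subfan
of the normal fan of the polytope, called the \emph{coarse fan}. Its local cone
at $w$ is $|\Sigma_{M_w}|$, where the bases of $M_w$ are those of maximal
$w$-weight. Note that $\beta_M(w+v)=\beta_M(w)+\beta_{M_w}(v)$ for small $v$.

The smallest coarse cone $L_M$ consists of the vectors constant on the connected
components of $M$. It is the whole lineality space of $|\Sigma_M|$. Indeed, let
$v$ lie in the lineality space and let $i\ne j$ belong to a circuit $Z$. The flat
$F$ spanned by $Z\smallsetminus\{i,j\}$ contains neither $i$ nor $j$, and
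$\lambda e_F+v\in|\Sigma_M|$ for large $\lambda$ forces $v_i=v_j$. Applying this
to all $M_w$, we see that the strata are locally the relative interiors of the
coarse cones.

Subtract from $\beta_M$ the linear function given by a relative interior point of
the polytope. The result descends to $\R^E/\R e_E$, is linear on the coarse
cones, vanishes on $L_M$, and is positive elsewhere. It remains to show that,
modulo linear functions, it does not depend on the centered chart.

We compute its divisor. A codimension one cone of $\Sigma_M$ is a flag of flats
with one gap $F\subset F'$, $r(F')=r(F)+2$. The adjacent facets correspond to the
intermediate flats $H_1,\dots,H_m$, and $\sum e_{H_i}=e_{F'}+(m-1)e_F$. Since
$\beta_M(e_F)=r(F)$, the weight of the divisor on this cone is
$$m(r(F)+1)-(r(F)+2)-(m-1)r(F)=m-2.$$
This number is intrinsic. So the functions coming from two centered charts differ
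by a conewise linear function on $\Sigma_M$ with zero divisor. Such a function is
linear, by Poincar\'e duality in the Chow ring of $M$ \cite{AHK}.
\end{proof}

\section{Convexity of strata}\label{sec:convex}

\subsection{Tiles}
Let $\s$ be a stratum of dimension $k$ and put $\Gamma=\pi_1(\s)$. Take the
closure of $\s$ in $X$ and separate its local branches. The resulting space is a
compact topological manifold with boundary, whose interior is $\s$. It is covered
by finitely many \emph{pieces} $B\cap(\sigma\times\T^s)$, where $B$ is one of our
boxes and $\sigma$ is a closed coarse cone corresponding to a branch of $\s$. Let
$\hat Y$ be its universal cover and $Y\subset\hat Y$ the mobile part.

The lifts of the pieces to $\hat Y$ are called \emph{tiles}. They form finitely
many free $\Gamma$-orbits, and each tile meets finitely many others. The integral
affine structure gives a developing map $Y\to\R^k$, which identifies the mobile
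part of each tile with a polyhedron. A \emph{face} of $Y$ is a connected component
of the preimage of a stratum. It is a covering space of that stratum, and the
covering is finite if and only if the face meets finitely many tiles.

\subsection{The developing map}

\begin{proposition}\label{prop:convex}
Suppose that $X$ has a simply connected stratum. Then for every stratum $\s$ the
developing map identifies $Y$ with a closed convex set $P\subset\R^k$. Moreover,
there is an affine function $h\ge0$ on $P$ with integral linear part, such that
$P\cap\{h=0\}$ is an affine subspace and each set $P\cap\{h\le\lambda\}$ meets
finitely many tiles.
\end{proposition}
\begin{proof}
We first prove the statement for $\s$ under the assumption
\begin{equation}\label{eq:star}
\text{$Y$ has a face $F$ which is closed in $Y$ and meets finitely many tiles.}
\end{equation}
Along $F$ the space $Y$ develops to translates of one rational cone, whose
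lineality space is parallel to $F$. Choose an affine function on $\R^k$ with
integral linear part which vanishes on $F$ and is positive on the rest of this
cone. Let $h$ be its pull-back to $Y$.

For $\lambda\ge0$ let $U_\lambda$ be the component of $\{h\le\lambda\}\subset Y$
containing $F$. Call $\lambda$ \emph{good} if $h\ge0$ on $U_\lambda$ and all local
minima of $h$ in $U_\lambda$ lie in $F$. Since $U_0=F$, the good numbers form an
interval containing $0$.

\emph{Step 1: descent.} For each piece choose finitely many integral generators
$v_j$ of the cone $\sigma\times\R^s$. There is a $\delta>0$, the same for all
pieces, such that $a+\delta v_j$ lies in the piece whenever $a$ is a mobile point
of the piece that lies in $B'$.

Let $\lambda$ be good and $a\in U_\lambda$. Take a tile in which $a$ lies over the
smaller box $B'$. If $dh(v_j)<0$ for some $j$, then $dh(v_j)\le-1$ by integrality,
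and the segment from $a$ to $a+\delta v_j$ lowers $h$ by at least $\delta$.
Otherwise $h$ attains its minimum over the tile on $\{0\}\times(-\infty,c)^s$.
These points are local minima in $U_\lambda$, so the tile meets $F$. By iteration,
$a$ is joined to $F$ by a chain of at most $\lambda/\delta+1$ tiles.

\emph{Step 2: all $\lambda$ are good.} Suppose that the good numbers have a finite
supremum $\lambda_0$. Let $U$ be the union of the $U_\lambda$ with $\lambda$ good.
By Step 1 only finitely many tiles meet $U$. Let $O\subset\hat Y$ be their union.
The mobile part $R$ of such a tile is convex. Hence $h\ge0$ on $R$, every local
minimum of $h$ in $R$ lies in $F$, and $R\cap\{h\le\lambda_0\}\subset\overline U$.

In particular $h$ is non-decreasing in the divisorial directions of these tiles,
and so extends to a continuous map $O\to[0,+\infty]$. A point of $O$ with
$h\le\lambda_0$ is a limit of mobile points of the same tile with the same value
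of $h$. It therefore lies in $\overline U$, and any tile containing it in its
interior is part of $O$. Thus $h>\lambda_0+\epsilon$ on the compact frontier of
$O$, for some $\epsilon>0$. It follows that $U_{\lambda_0+\epsilon}\subset O$, so
$\lambda_0+\epsilon$ is good, a contradiction.

\emph{Step 3: convexity.} Since $Y$ is path connected, it is the union of the
$U_\lambda$. So $h\ge0$ on $Y$, its zero set is $F$, and the descent joins each
$a\in Y$ to $F$ by at most $h(a)/\delta+1$ tiles. Hence the sublevel sets of $h$
meet finitely many tiles, and the developing map is proper. We now use the
Tietze--Nakajima theorem for maps \cite{BK}: a proper map from a connected
Hausdorff space to $\R^k$, which takes an open neighborhood of each point
homeomorphically onto a convex set, has convex image and connected fibers. So the
developing map is a homeomorphism onto a closed convex set $P$. The face $F$ is
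closed and relatively open, hence an affine subspace.

\emph{Step 4: propagation.} If $\s$ is simply connected, there are finitely many
tiles, and any face of minimal dimension satisfies \eqref{eq:star}.

Call a stratum \emph{basic} if it is closed in $X^\circ$ and has finite
fundamental group. If the closure of $\s$ contains a basic stratum, then
\eqref{eq:star} holds for $\s$. Conversely, let \eqref{eq:star} hold for $\s$. The
closure of every face of $P$ contains a face which is an affine subspace. On such
a subspace $h$ is constant, so it meets finitely many tiles and covers a basic
stratum. Thus every stratum in the closure of $\s$ has a basic stratum in its own
closure.

The property of having a basic stratum in the closure therefore holds for some
stratum, and passes to adjacent strata in both directions. As $X^\circ$ is
connected, it holds for all strata.
\end{proof}

\section{Convex triangulations}\label{sec:tri}

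In this section $X$ has a simply connected stratum. If $X$ has sedentary points,
Proposition \ref{prop:convex} still allows $\Gamma$ to be infinite and $P$ to have
infinitely many faces.

\subsection{Cutting strata into polyhedra}
We use a convex hull construction modelled on the reduction theory of convex
cones, cf.\ \cite{Lo}.

\begin{lemma}\label{lem:f}
There is a continuous function $f:X^\circ\to\R$ whose pull-back to each $P$ is
concave and piecewise affine. The closed cells that it cuts out in $P$ are
polyhedra. They form finitely many $\Gamma$-orbits, and each of them meets finitely
many tiles.
\end{lemma}
\begin{proof}
Let $\bar P$ be the quotient of $P$ by its lineality space, which is rational and
parallel to $P\cap\{h=0\}$. The function $h$ descends to $\bar P$ and vanishes at a
single point. So it is proper, and $dh>0$ on the non-zero vectors of the recession
cone of $\bar P$. For such a vector $r$ we write $h(r)$ instead of $dh(r)$. By
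Proposition \ref{prop:convex},
\begin{equation}\label{eq:proper}
\{\gamma\in\Gamma: h(\gamma x)\le\lambda\}\ \text{ is finite for all }
x\in\bar P,\ \lambda\in\R.
\end{equation}
Put $m(x)=\min_\gamma h(\gamma x)$.

\emph{Step 1: a finiteness property.} Call a polyhedron $R\subset\bar P$
\emph{admissible} if it is generated by finitely many points $a_i$ and integral
vectors $r_j$. The images of the tiles are admissible. We claim that for
admissible $R,R'$ only finitely many translates $\gamma R$ meet $R'$.

Each coordinate of the vector $(h(\gamma a_i),h(\gamma r_j))_{i,j}$ ranges over a
closed discrete subset of $[0,\infty)$. By Dickson's lemma there is a finite set
$\Gamma_0\subset\Gamma$ such that the vector of any $\gamma$ dominates that of some
$\gamma_0\in\Gamma_0$. By \eqref{eq:proper}, for all but finitely many $\gamma$ the
inequalities at all the $a_i$ are strict, and then $h\circ\gamma>m$ on $R$. So the
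set $\Gamma_R$ of those $\gamma$ which realize $m$ at some point of $R$ is finite.
If $x\in R$ and $\gamma x\in R'$, pick $\gamma_1\in\Gamma_R$ realizing $m(x)$. Then
$\gamma_1\gamma^{-1}\in\Gamma_{R'}$, which proves the claim.

\emph{Step 2: the function.} Choose a finite subset of $X^\circ$ containing the
vertices of the mobile parts of all pieces of all strata. Let
$\mathcal A\subset\bar P$ be the image of its preimage in $P$; it consists of
finitely many orbits. Let $\mathcal R$ be the set of non-zero integral vectors of
the recession cone of $\bar P$. We call the elements of $\mathcal A$ and
$\mathcal R$ \emph{generators}. Only finitely many generators have $h$ below a given
bound. Define
\begin{equation}\label{eq:f}
f(x)=\sup\Big\{\sum s_j:\ x=\sum t_ia_i+\sum s_jr_j\Big\},
\end{equation}
where $a_i\in\mathcal A$, $r_j\in\mathcal R$, $t_i,s_j\ge0$ and $\sum t_i=1$. This
function is concave and $\Gamma$-invariant, and for some constant $C$
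\begin{equation}\label{eq:bounds}
0\le f\le m\le C(1+f).
\end{equation}
Here $f\le m$ because $h(\gamma r_j)\ge1$. The last inequality need only be
checked on the images of finitely many tiles, each of which is generated by
finitely many generators.

A representation of a point of a closed face of $\bar P$ can involve only the
generators of that face. Hence the functions \eqref{eq:f} for the various strata
are pull-backs of a single function on $X^\circ$.

\emph{Step 3: the supremum is attained.} By Carath\'eodory's theorem there is a
maximizing sequence of representations of $x$ with at most $k+2$ terms. After
passing to a subsequence, each generator is either constant or has $h\to\infty$.
We have $\sum t_ih(a_i)+\sum s_jh(r_j)=h(x)$. So in the second case the coefficient
tends to $0$, and we may assume that the term converges to a recession vector. In
the limit $x=x'+z$, where $z$ is a recession vector and $x'$ has a representation
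with $\sum s_j=f(x)$.

Thus $f(x')\ge f(x'+z)$, and by concavity $f(x'+sz)$ is bounded above for $s\ge1$.
By \eqref{eq:bounds} there are $\gamma_s\in\Gamma$ such that
$h(\gamma_sx')+s\,h(\gamma_sz)$ is bounded. By \eqref{eq:proper} one element
$\gamma$ occurs for arbitrarily large $s$. Then $h(\gamma z)=0$, so $z=0$.

\emph{Step 4: the cells.} Call a generator $b$ a \emph{neighbor} of
$a\in\mathcal A$ if both occur with positive coefficients in some optimal
representation. In that case the point $(a+b)/2$ (if $b\in\mathcal A$) or $a+b$ (if
$b\in\mathcal R$) has $f\le1$, since otherwise the representation could be improved.
By \eqref{eq:bounds} we get $h(\gamma a)\le4C$ and $h(\gamma b)\le4C$ for some
$\gamma$. For a given $a$ this leaves finitely many $\gamma$, and so finitely many
$b$.

Let $R(a)$ be the admissible polyhedron generated by $a$ and its neighbors. By
Step 3 every point has an optimal representation by the generators of some $R(a)$.
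By Step 1 the image of a tile meets finitely many $R(a)$. So on each tile $f$ is
given by \eqref{eq:f} with a finite set of generators. Hence $f$ is continuous and
piecewise affine.

A closed cell has the form $\{f=\mu\}$ for an affine function $\mu\ge f$. We have
$\mu\ge0$ on $\mathcal A$ and $d\mu\ge1$ on $\mathcal R$. By Step 3 the cell is
generated by those generators for which equality holds. Every representation by
these generators is optimal, so they are all neighbors of one $a\in\mathcal A$.
Therefore the cells are admissible and form finitely many orbits. By Step 1 each
of them meets finitely many tiles.
\end{proof}

\subsection{Triangulations}
Let $\Delta$ be a finite simplicial complex with vertex set
$V=V_0\sqcup V_\infty$. Put $t=\sum_{v\in V_0}x_v$ and
$$X_\Delta=\{x\in[0,\infty]^V:\ t(x)=1,\ \supp x\in\Delta\},\qquad
X^\circ_\Delta=X_\Delta\cap\R^V.$$
The cells of $X_\Delta^\circ$ are products of simplices and orthants. They
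correspond to the faces of $\Delta$ that meet $V_0$. A \emph{triangulation} is a
homeomorphism $X^\circ_\Delta\to X^\circ$ which maps each closed cell affinely into
a box, and for which the open cells form a subdivision. Neither the vertices nor
the directions of the cells have to be rational.

\begin{proposition}\label{prop:tri}
If $X$ has a simply connected stratum, then it has a convex triangulation.
\end{proposition}
\begin{proof}
We start from Proposition \ref{prop:can} and apply Lemma \ref{lem:refine}
repeatedly. The function $-f$ gives a convex subdivision whose closed cells are
images of polyhedra, each covered by finitely many tiles.

Next we get rid of lines in these polyhedra. On a box $B$ put
$$G_B=-\sum z_i-C\max_{i,j}\,(0,\ |y_j|-\rho',\ z_i-c').$$
Divisorial vectors are intrinsic, so the sums $\sum z_i$ of two boxes have bounded
difference on the overlap. Let $G(x)$ be the maximum of $G_B(x)$ over the boxes
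containing $x$. For large $C$ the term $G_B$ is not maximal near the frontier of
$B$. Hence $G$ is continuous and has finitely many affine pieces on each box.
After adding a constant, $G\ge0$. On each of our polyhedra $R$ we have
$G(x)\ge c_1|x|-c_2$ with $c_1>0$.

Let $g$ be the supremum of the affine minorants of $G$ on $R$. It is a convex
polyhedral function with the same lower bounds. Let $R_1$ be a face of $R$, cut out
by an affine function $\nu\ge0$, and let $\mu$ be an affine function with
$\mu\le G$ on $R_1$. Since $G$ is Lipschitz and the distance to $R_1$ is $O(\nu)$
on $R$, we have $\mu-C'\nu\le G$ on $R$ for large $C'$. So the construction commutes
with restriction to faces, and $g$ is a continuous function on $X^\circ$. We refine
by $g$.

On each new cell $g$ is affine and grows linearly. Hence the map
$x\mapsto(x,1)/(1+g(x))$ identifies the cell with a polytope from which a face at
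infinity (possibly empty) is removed. The space $X^\circ$ is glued from the cells by
affine isomorphisms of faces. These preserve $g$, so they extend to affine
isomorphisms between faces of the polytopes. After two barycentric subdivisions the
glued polytopes form a simplicial complex. Each barycentric subdivision is an
instance of Lemma \ref{lem:refine}: on the cones over the polytopes take the
piecewise linear function with value $-\epsilon^{\,n-j}$ at the barycenter of each
$j$-dimensional face, for small $\epsilon>0$.

Rescaling the vertices that are not at infinity, we obtain
$X^\circ=X^\circ_\Delta\subset\R^V$. Each closed cell is a finite union of polyhedra
which map affinely into boxes. Write the inequalities defining all these polyhedra
by linear forms $\ell_j$ on $\R^V$, refine by $\sum|\ell_j|$, and take one more
barycentric subdivision. Now every closed cell lies in a box.
\end{proof}

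\section{The Steenbrink complex}\label{sec:St}

For unimodular triangulations, Propositions \ref{prop:fan} and \ref{prop:St} below
are due to Amini and Piquerez \cite{AP}. Our triangulations are irrational, so we
give proofs. The tropical Steenbrink complex goes back to \cite{IKMZ,MZ,AP}. We
obtain it from a complex of sheaves, following Steenbrink \cite{St}; a
construction in this spirit for unimodular triangulations is given by Mikami
\cite{Mi}.

\subsection{Matroidal fans}\label{sec:fans}
A simplicial fan $\Sigma$ with real rays is \emph{matroidal} if it is linearly
isomorphic over $\R$ to a subdivision of the coarse fan of a loopless matroid. The
star $\Sigma^\tau$ of a cone $\tau$ is again matroidal. Indeed, its support is the
product of a vector space and the Bergman fans of the components of some $M_w$, and
a product of Bergman fans has the support of the Bergman fan of a parallel
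connection.

We choose a generator $v$ on each ray and identify cones with sets of generators.
Take commuting variables $x_v$ of bidegree $(1,1)$ and anticommuting variables
$\theta_v$ of bidegree $(1,0)$. We use the following notation.
\begin{itemize}
\item For a linear function $\ell$ we put $\ell(x)=\sum\ell(v)x_v$ and
$\ell(\theta)=\sum\ell(v)\theta_v$.
\item $A(\tau)$ is the quotient of $\R[x_v]$ by all $\ell(x)$ and by the monomials
whose support together with $\tau$ is not a cone. It is the Chow ring of
$\Sigma^\tau$, and is spanned by square-free monomials in the variables outside
$\tau$. It is zero if $\tau$ is not a cone. We write $A=A(\emptyset)$.
\item $\M(\tau)=\bigoplus_\eta A(\tau\cup\eta)\,\theta_\eta$ is the quotient of
$\R[x_v]\otimes\Lambda[\theta_v]$ by the relations of the same two kinds. It has the
differential $\dd=\sum x_v\,\dd/\dd\theta_v$.
\item $\F^\bullet(\tau)\subset\M^{\bullet,0}(\tau)$ is the subalgebra generated by
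the $\ell(\theta)$. It is the stalk of $\F^\bullet$ along $\tau$, and $\dd$ vanishes
on it.
\end{itemize}
For $v\in\tau$ choose $\ell_v$ with $\ell_v(v')=\delta_{vv'}$ for $v'\in\tau$, and put
$\xi_v=\ell_v(\theta)$. Then $\dd\xi_v=0$ and
\begin{equation}\label{eq:tensor}
\M(\tau)=\Lambda[\xi_v]_{v\in\tau}\otimes\M_{\Sigma^\tau}(\emptyset),\qquad
\F^\bullet(\tau)=\Lambda[\xi_v]_{v\in\tau}\otimes\F^\bullet_{\Sigma^\tau}(\emptyset).
\end{equation}

Let $d=\dim\Sigma$. Moving each generator slightly within its open coarse cone, we
approximate $\Sigma$ by rational fans $\Sigma'$ with the same support and the same
combinatorics. On these, balancing gives a degree map with
$\deg(\prod_{v\in\sigma}x_v)=1/|\det\sigma|$ for maximal cones $\sigma$. The
reduction of a monomial to square-free ones depends continuously on the generators.
So in the limit we get a map $\deg:A^d\to\R$ given by the same formula.

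A class $\omega\in A^1$ is \emph{ample} if for each cone $\tau$ it has a
representative $\sum c_vx_v$ with $c_v=0$ on $\tau$ and $c_v>0$ on the link of $\tau$.

\begin{proposition}\label{prop:fan}
Let $\Sigma$ be a matroidal fan of dimension $d$.
\begin{enumerate}
\item The inclusions $\F^p(\tau)\to\M^{p,\bullet}(\tau)$ are quasi-isomorphisms.
\item The pairing $\deg(ab)$ on $A$ is perfect.
\item If $\omega$ is ample and $2k\le d$, then $\omega^{d-2k}:A^k\to A^{d-k}$ is an
isomorphism, and $(-1)^k\deg(\omega^{d-2k}a^2)>0$ for all non-zero $a\in A^k$ with
$\omega^{d-2k+1}a=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By \eqref{eq:tensor}, (1)
holds for $\tau\ne\emptyset$. Both sides of (1) vanish for $p>d$. So we fix $p\le d$
and show that $Q=\M^{p,\bullet}(\emptyset)/\F^p(\emptyset)$ is acyclic. Note that
$H^q(Q)=0$ for $q\ge p$: for $p=0$ we have $Q=0$, and for $p>0$ the map $\dd$ is onto
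$A^p$.

Form the total complex $\mathsf T=\bigoplus_\tau\M^{p,\bullet}(\tau)[-|\tau|]$ of
$\dd$ and the cellular coboundary. Its subcomplex
$\bigoplus_\tau\F^p(\tau)[-|\tau|]$ computes $H_c^{p,\bullet}(|\Sigma|)$, and the
quotient is quasi-isomorphic to $Q$ by induction. On the other hand, for
$\eta\ne\emptyset$ the cellular complex $\bigoplus_\tau A(\tau\cup\eta)$ is acyclic:
pick $v\in\eta$ and match $\tau\not\ni v$ with $\tau\cup v$. Filtering by $|\eta|$,
we see that $\mathsf T$ is quasi-isomorphic to its subcomplex
$$\mathsf T_0=\Big[A^p\to\bigoplus_vA^p(v)\to\cdots\Big],$$
which starts in degree $p$. We obtain an exact sequence
$$H^{p,q}_c(|\Sigma|)\to H^q(\mathsf T_0)\to H^q(Q)\to H_c^{p,q+1}(|\Sigma|)\to
H^{q+1}(\mathsf T_0).$$
By Poincar\'e duality $H^{p,q}_c(|\Sigma|)=0$ for $q\ne d$, and
$H_c^{d,d}(|\Sigma|)=\R$.

For $p<d$ it follows that $Q$ is acyclic. Then also $H^p(\mathsf T_0)=0$, that is,
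\begin{equation}\label{eq:inj}
A^p\to\bigoplus_vA^p(v)\quad\text{is injective for }p<d.
\end{equation}
For $p=d$ the only possible cohomology of $Q$ is given by
$0\to H^{d-1}(Q)\to\R\to A^d\to0$. Since $\deg\ne0$, we get $H^{d-1}(Q)=0$ and
$A^d\cong\R$. This proves (1). The functional $\deg_v(a)=\deg(x_va)$ is a positive
multiple of the degree map of $A(v)$, so (2) follows from \eqref{eq:inj} by induction.

For (3) write $\omega=\sum c_vx_v$ with all $c_v>0$. Suppose that $2k<d$ and
$\omega^{d-2k}a=0$. Then $a$ is primitive in every $A(v)$, and
$\sum c_v\deg_v(\omega^{d-1-2k}a^2)=0$. By induction $a$ vanishes in every $A(v)$, so
$a=0$ by \eqref{eq:inj}. Together with (2) this gives the isomorphism.

Now move $\Sigma$ to a nearby rational fan $\Sigma'$, keeping the $c_v$. The class
remains ample. Statement (3) is known for ample classes on rational simplicial fans
with the support of a Bergman fan, by \cite{AHK} and \cite[Theorem 1.6]{ADH}. Let
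$Q_k$ and $Q'_k$ be the forms $\deg(\omega^{d-2k}ab)$ of the two fans, on the space of
polynomials of degree $k$. By semicontinuity
$$\dim A^k_\Sigma=\rk Q_k\le\rk Q_k'=\dim A^k_{\Sigma'}\le\dim A^k_\Sigma.$$
Nearby forms of equal rank have equal signature. By the Lefschetz decomposition, the
signatures of all the $Q_k$ determine their signatures on the primitive parts. So the
inequalities for $\Sigma'$ imply those for $\Sigma$.
\end{proof}

\subsection{Sheaves on $X_\Delta$}
Fix a triangulation of $X$. For a face $\tau\in\Delta$ meeting $V_0$, the germs of
affine functions along its cell extend to homogeneous linear functions
$\ell=\sum\ell(v)x_v$ on the star of $\tau$. The constant $1$ becomes $t$. Using these
functions we define $A(\tau)$ and $\M(\tau)$ as in Section \ref{sec:fans}. The fan
$\Sigma^\tau=\Sigma_x/T_x$ transversal to the cell is matroidal of dimension
$n+1-|\tau|$, and \eqref{eq:tensor} holds for $\M(\tau)$ and for its subalgebra
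generated by the $\ell(\theta)$. We choose the $\ell_v$ so that
$$\sum_{v\in\tau\cap V_0}\xi_v=\vartheta,\qquad\text{where }\
\vartheta=t(\theta)=\sum_{v\in V_0}\theta_v.$$

For $x\in X_\Delta$ put $\tau=\supp x$ and $I=\{v:x_v=\infty\}$. Let $\M_\eta$ be the
constructible sheaf whose stalk at $x$ is $A(\tau\cup\eta)\theta_\eta$ if
$\eta\cap I=\emptyset$, and zero otherwise. Then $\M=\bigoplus\M_\eta$ is a sheaf of
differential algebras. Its stalk is obtained from \eqref{eq:tensor} by omitting the
$\xi_v$ with $v\in I$. Put
$$\G_\Delta=\ker(\dd:\M^{\bullet,0}\to\M^{\bullet,1}),\qquad
\F_\Delta=\G_\Delta/\vartheta\G_\Delta.$$
By Proposition \ref{prop:fan}(1), the stalk of $\G_\Delta$ is generated by the
$\ell(\theta)$ with $\ell|_I=0$. Moreover, $\vartheta$ can be taken as one of the free
exterior generators in \eqref{eq:tensor}. Hence multiplication by $\vartheta$ is exact
on $\M$ and on $\G_\Delta$, and
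\begin{equation}\label{eq:qis}
\F_\Delta\cong\vartheta\G_\Delta\to\vartheta\M\quad\text{is a quasi-isomorphism.}
\end{equation}
In particular there is an exact sequence \eqref{eq:ext} on $X_\Delta$, which over
$X^\circ$ is the original one. We put $H^{p,q}(X_\Delta)=H^q(X_\Delta;\F^p_\Delta)$ and
again denote the connecting homomorphism by $N$.

\begin{lemma}\label{lem:inj}
There is an injection $H^{p,q}(X)\to H^{p,q}(X_\Delta)$ commuting with $N$.
\end{lemma}
\begin{proof}
The argument is the one used for Moishezon manifolds in \cite{DGMS}. Each closed cell
maps affinely into a box, where the $y_j$ are bounded and the $z_i$ are bounded above.
So the triangulation extends to a continuous map $\pi:X_\Delta\to X$ with
$\pi^{-1}(X^\circ)=X^\circ_\Delta$. A germ $\ell\in\Aff$ at $\pi(x)$ is bounded near
$x$, so $\ell|_I=0$. This gives multiplicative maps $\pi^{-1}\G\to\G_\Delta$ and
$\pi^{-1}\F\to\F_\Delta$, and hence a ring homomorphism $\pi^*$ commuting with $N$.

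Both $\F^n$ and $\F^n_\Delta$ vanish outside $X^\circ$. So in bidegree $(n,n)$ the map
$\pi^*$ is the identity of $H^n_c(X^\circ;\F^n)$. If $a\ne0$, Poincar\'e duality on $X$
gives a class $b$ with $0\ne ab\in H^{n,n}(X)$. Hence $\pi^*a\ne0$.
\end{proof}

Let $u$ be a new variable. Define $\mathcal S$ as the quotient of $\M[u]$ by the sum of
the $\M_\eta u^i$ with $i\ge|\eta\cap V_0|$. It carries the differential
$D=\dd+u\vartheta$; here $D^2=0$ because $t(x)=0$ in $\M$. For $a$ of degree $k$ we give
$a\theta_\eta u^i$ the bidegree
$$(p,q)=(k+|\eta|-1-i,\ k+i).$$
Then $D$ has bidegree $(0,1)$ and $u$ has bidegree $(-1,1)$.

\begin{lemma}\label{lem:K}
The groups $H^{p,q}(X_\Delta)$ are the cohomology groups of $D$ on
$$K=\bigoplus_{\emptyset\ne\eta\subset V_0}\ \bigoplus_{0\le i<|\eta|}
A(\eta)\,\theta_\eta u^i,$$
and $N$ is induced, up to sign, by multiplication by $u$.
\end{lemma}
\begin{proof}
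Let $\M_j$ be the sum of the $\M_\eta$ with $|\eta\cap V_0|=j$. The complex
$(\mathcal S,u\vartheta)$ is the direct sum over $j\ge1$ of the complexes
$\M_j\to\M_{j+1}u\to\cdots$. By the exactness of $\vartheta$ its cohomology is
$\vartheta\M$, placed at $u^0$. With \eqref{eq:qis} this shows that multiplication by
$\vartheta$ defines a resolution $e:\F^p_\Delta\to\mathcal S^{p,\bullet}$.

We compute the cohomology of $\M_\eta$ for $\eta$ meeting $V_0$. For a face
$\kappa\supset\eta$ let $Z_\kappa$ be the set of points with $\tau\cup\eta=\kappa$ and
$\eta\cap I=\emptyset$. The sheaf is constant on each of these locally closed sets, and
zero outside their union. The set $Z_\kappa$ is a product of half-open intervals, one
for each element of $\kappa\cap V_\infty$, and of the simplex on $\kappa\cap V_0$ with
the facets $x_v=0$, $v\notin\eta$, removed. So $H_c^\bullet(Z_\kappa)=0$ unless
$\kappa=\eta\subset V_0$, in which case $Z_\kappa$ is a closed simplex. Thus $\M_\eta$
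has no higher cohomology, and its global sections are $A(\eta)\theta_\eta$ if
$\eta\subset V_0$ and zero otherwise. This proves the first claim.

The projection $\M\to\mathcal S$ gives a map $\iota:\G^p_\Delta\to\mathcal S^{p-1,0}$
which equals $e$ on $\F^{p-1}_\Delta$. If $\tilde\alpha$ lifts $\alpha\in\F^p_\Delta$, then
$D\iota\tilde\alpha=u\,e(\alpha)$. So for a \v Cech cocycle $\alpha$ the total coboundary
of $\iota\tilde\alpha$ is $e(N\alpha)\pm u\,e(\alpha)$. This proves the second claim.
\end{proof}

\subsection{The polarization}

\begin{proposition}\label{prop:St}
If the triangulation is convex, then
$N^{p-q}:H^{p,q}(X_\Delta)\to H^{q,p}(X_\Delta)$ is an isomorphism for all $p\ge q$.
\end{proposition}
\begin{proof}
We follow the argument for polarized Hodge--Lefschetz modules in \cite{GN}. The section
$\varphi$ defines ample classes $\omega\in A^1(\eta)$ which are compatible with
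restrictions. So $\omega$ acts on $K$ and commutes with $D$ and $u$. By
Proposition \ref{prop:fan}(3), $\omega$ and $u$ are the raising operators of an action of
$\mathfrak{sl}_2\times\mathfrak{sl}_2$ on $K$, in which $K^{p,q}$ has weights $p+q-n$ and
$q-p$.

Normalize the degree maps of the $A(\eta)$ by
$\deg_\eta(\prod_{v\in\sigma\smallsetminus\eta}x_v)=1/|\det\sigma|$ for maximal faces
$\sigma\supset\eta$. Here $\det\sigma$ is the lattice determinant of the generators of the
cone over the cell $\sigma$. It differs from the determinant in $\Sigma^\eta$ by a factor
independent of $\sigma$, so this is a positive multiple of the degree map of
Section \ref{sec:fans}. We have $\deg_\eta(x_va)=\deg_{\eta\cup v}(a)$. Define a symmetric
form on $K$ by
$$\psi(a\theta_\eta u^i,\ b\theta_\eta u^j)=\deg_\eta(ab)\quad\text{if }i+j=|\eta|-1,$$
all other pairs of summands being orthogonal. Then $\dd$ and $u\vartheta$ are adjoint to
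each other, so $D$ is self-adjoint for $\psi$.

Let $\mathsf w$ be the product of the two Weyl elements. For a raising operator $L$ and a
lowest weight vector $a$ of weight $-m$, the Weyl element sends $L^ja/j!$ to
$(-1)^jL^{m-j}a/(m-j)!$. Let $a\in A^k(\eta)$ be primitive and non-zero, and put
$b=\omega^ja\theta_\eta u^i$. By Proposition \ref{prop:fan}(3) the sign of
$\psi(b,\mathsf wb)$ is $(-1)^{k+j+i}=(-1)^q$. Different Lefschetz summands are orthogonal
for $\psi(\cdot,\mathsf w\,\cdot)$. So the forms $(-1)^q\psi(\cdot,\mathsf w\,\cdot)$ on the
$K^{p,q}$ make $K$ a Euclidean space, in which the adjoint of $D$ is
$D^*=-\mathsf w^{-1}D\mathsf w$.

We may assume $D\ne0$. Then $D$ is a highest weight vector of weight $(1,1)$ in $\End K$.
It generates a submodule $U\cong\R^2\boxtimes\R^2$, which contains $D^*$. The
anticommutator is an equivariant map
$$\operatorname{Sym}^2U=(\operatorname{Sym}^2\R^2\boxtimes\operatorname{Sym}^2\R^2)
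\oplus\R\longrightarrow\End K.$$
It kills the first summand, because $D^2=0$. Hence the Laplacian $DD^*+D^*D$ commutes with
$\mathfrak{sl}_2\times\mathfrak{sl}_2$. Its kernel is therefore a subrepresentation, and
$u^{p-q}$ maps its $(p,q)$-part isomorphically onto its $(q,p)$-part. This kernel
represents the cohomology of $K$, so Lemma \ref{lem:K} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:tri} there is a convex triangulation. By
Proposition \ref{prop:St} and Lemma \ref{lem:inj}, the map
$N^{q-p}:H^{q,p}(X)\to H^{p,q}(X)$ is injective for all $q\ge p$. Together with
Poincar\'e duality this gives
$$h^{q,p}\le h^{p,q}=h^{n-p,n-q}\le h^{n-q,n-p}=h^{q,p}.$$
So $N^{q-p}$ is bijective. By Lemma \ref{lem:N} its transpose is $\pm\phi^{q-p}\cap$.
\end{proof}

\section{Intermediate Jacobians and counterexamples}

\subsection{Intermediate Jacobians}
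For $p+q=n$ and $p\le q$, the bilinear form on $H_q(X;\F_p)$ which defines the
intermediate Jacobian is
$Q(\gamma,\gamma')=\langle\phi^{q-p}\cap\gamma,\gamma'\rangle$, see \cite[\S6]{MZ}. We
understand the intersection pairing $\langle\ ,\ \rangle$ as the one given by Poincar\'e
duality. Then $Q$ is non-degenerate if and only if $\phi^{q-p}\cap$ is an isomorphism. So
Theorem \ref{thm:main} also gives the following case of \cite[Conjecture 6.15]{MZ}.

\begin{corollary}
If $X$ has a simply connected stratum, then $Q$ is non-degenerate for all $p\le q$ with
$p+q=n$.
\end{corollary}

Under the same hypothesis, for all $q\ge p$ the map $\phi^{q-p}\cap$ takes the integral
homology onto a lattice of full rank. So the more general intermediate Jacobians of Amini,
Corey and Monin \cite{ACM} are compact tori.

\subsection{Strata with cyclic fundamental group}
The following examples are built from a tropical version of a non-K\"ahler elliptic
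bundle.

\begin{proposition}\label{prop:sharp}
For every $n\ge2$ there is a compact connected tropical $n$-manifold without sedentary
points, all of whose strata have fundamental group $\Z$, such that $\phi^{q-p}\cap$ is not
an isomorphism for any $0\le p<q\le n$ with $(p,q)\ne(0,n)$.
\end{proposition}
\begin{proof}
Let $C$ be a trivalent metric graph of genus $2$. Choose a point $o$ inside an edge, with
affine coordinate $x$ vanishing at $o$. On $S=C\times\R/\Z$ use the product charts away
from the fiber over $o$, and the charts $(x,\,y+\max(0,x))$ near this fiber. This makes
$S$ a tropical surface whose strata are circles and annuli. We have $h^{0,1}(S)=3$ and
$h^{2,0}(S)=h^{0,2}(S)=2$.

A global section of $\F^1$ has the form $a\,dy+\alpha$, where $a$ is a constant and
$\alpha$ is a flow on $C$ which is balanced everywhere except for a jump by $a$ at $o$. The
total divergence of a flow is zero, so $a=0$ and $h^{1,0}(S)=2$. By duality $h^{2,1}(S)=3$
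and $h^{1,2}(S)=2$. Hence there is a non-zero class $\zeta\in H^{2,1}(S)$ with $N\zeta=0$.

Let $X=S\times C^{n-2}$. Each of its strata is the product of a circle and an open cube.
The K\"unneth formula gives
$$\sum_q(h^{0,q}-h^{q,0})\lambda^q=\lambda(1+2\lambda)^{n-2},$$
which settles the case $p=0$, $1\le q\le n-1$.

For $1\le p<q\le n$ take the exterior product of $\zeta$, of $p-1$ non-zero classes in
$H^{1,1}(C)$, of $q-p-1$ non-zero classes in $H^{1,0}(C)$, and of the unit on the remaining
$n-q$ factors. This is a non-zero class in $H^{q,p}(X)$. By \eqref{eq:ext}, $N$ obeys the
Leibniz rule up to signs. It kills $\zeta$, the unit and $H^{1,1}(C)$, and $N^2$ kills
$H^{1,0}(C)$. So $N^{q-p}$ kills this class.
\end{proof}

\begin{remark}
In the excluded bidegree $(0,n)$ there is no counterexample. Let
$\gamma=\sum c_\sigma\sigma$ be a non-zero simplicial $n$-cycle on any compact tropical
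$n$-manifold. It is supported in $X^\circ$, and its Poincar\'e dual $\alpha\in H^{n,0}(X)$
equals $c_\sigma$ times the integral volume form on $\sigma$. Then
$\alpha(\phi^n\cap\gamma)=n!\sum c_\sigma^2\operatorname{Vol}(\sigma)>0$, and
$h^{n,0}=h^{0,n}$ by duality.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} uses only that some stratum has finite fundamental
group. So in any counterexample to \cite[Conjecture 5.3]{MZ} all strata have infinite
fundamental group. Such manifolds may still satisfy the conjecture, as tropical tori do.
We do not give a criterion which decides between the two possibilities.
\end{remark}

\end{document}
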